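\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Fs}{\mathscr F}
\newcommand{\Gs}{\mathscr G}
\newcommand{\Es}{\mathscr E}
\newcommand{\Ms}{\mathscr M}
\newcommand{\Ns}{\mathscr N}
\newcommand{\Ds}{\mathscr D}
\newcommand{\Bs}{\mathscr B}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Break-points of convergence Newton polygons]{Controlling graphs of $p$-adic differential equations: sharp bounds with break-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

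\begin{abstract}
The radii of convergence of a connection of rank $r$ on a non-archimedean projective curve of genus $g\ge1$ are log-affine on the edges of a finite graph and locally constant outside it. We determine how large this graph can be. In the absence of Liouville exponents, it has at most $2r(r+1)(g-1)$ more vertices than the skeleton, and this bound is attained. In general there are at most $\frac13r(r-1)(r-2)(g-1)$ further vertices. We construct $p$-adic connections showing that the order $r^3g$ does occur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the work of Baldassarri, Pulita, Poineau--Pulita and Kedlaya \cite{Bal,NP1,NP2,Ked15}, the radii of convergence of a differential equation on a Berkovich curve are continuous, piecewise log-affine, and locally constant outside a locally finite graph. On a projective curve they are thus described by finitely many affine pieces. This paper is about the number of these pieces.

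Let $X$ be the analytification of a smooth connected projective curve of genus $g\ge1$ over an algebraically closed complete valued field $K$ of characteristic $0$. Let $S$ be a minimal triangulation, with skeleton $\Gamma_S$. Let $\Fs$ be a connection of rank $r$ on $X$, with radii $\R_1\le\dots\le\R_r$ and partial heights $H_i=\R_1\cdots\R_i$. We denote by $\Gamma(\Fs)$ the union of the controlling graphs of all the radii. Its \emph{vertices} are the points of $S$, the end-points, the bifurcation points, and the \emph{break-points}, where some radius is not log-affine. We define $\Gamma_1(\Fs)$ in the same way from $\R_1$ alone. These are the graphs $\Gamma^{\mathrm{tot,lin}}_{S,r}(\Fs)$ and $\Gamma^{\mathrm{lin}}_{S,1}(\Fs)$ of \cite{NP4}. They arise from $\Gamma_S$ by subdividing edges and attaching trees, so that a single number counts both the new vertices and the new edges:
\[
n(\Gamma):=v(\Gamma)-v(\Gamma_S)=e(\Gamma)-e(\Gamma_S).
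\]

The main result of Poineau and Pulita \cite[Theorem 1 and \S3.3]{NP4} is
\begin{equation}\label{eq:PP}
n(\Gamma_1(\Fs))\le 4(g-1)\,r\max(r-1,2).
\end{equation}
For $\Gamma(\Fs)$, they obtain a bound of order $r^4g$ when all the $H_i$ are super-harmonic outside $S$. Without this assumption their bound is recursive and grows faster than $r!$. Super-harmonicity is known under non-Liouville conditions \cite[\S2.4]{NP5}; see also \cite{Ked16} for a discussion of the difficulty.

Let us call \emph{Liouville vertex} a vertex of arity $2$, outside $S$, across which all the \emph{spectral} radii are log-affine (Definition~\ref{def:L}). Let $\ell(\Fs)$ be the number of these vertices.

\begin{thmintro}\label{thm:A}
For every connection $\Fs$ of rank $r$ on $X$, we have
\[
n(\Gamma(\Fs))\le 2r(r+1)(g-1)+\ell(\Fs)
\quad\text{and}\quad
\ell(\Fs)\le\tfrac13\,r(r-1)(r-2)(g-1).
\]
Moreover, $\ell(\Fs)=0$ in each of the following cases: $K$ has residue characteristic $0$; the direct summands of $\Fs$ over annuli that satisfy the Robba condition have exponents with non-Liouville differences; $H_r$ is super-harmonic outside $S$.
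\end{thmintro}

The first two radii never break at a Liouville vertex. Hence $2r(r+1)(g-1)$ bounds, with no hypothesis, the number of end-points and bifurcation points of the whole graph outside $S$ together with the break-points of $\R_1$ and $\R_2$. This contains \eqref{eq:PP}, because $2r(r+1)\le4r\max(r-1,2)$. A version for non-compact curves is given in Theorem~\ref{thm:main}.

The first term in Theorem~\ref{thm:A} is optimal, and the second has the right order of magnitude.

\begin{thmintro}\label{thm:B}
Assume that $K$ is non-trivially valued and that $g\ge2$.
\begin{enumerate}
\item[i)] If $X$ is hyperelliptic and $\Gamma_S$ contains a loop, then for every $r\ge1$ there is a connection of rank $r$ with $n(\Gamma(\Fs))=2r(r+1)(g-1)+\ell(\Fs)$.
\item[ii)] Assume that $K$ has residue characteristic $p>0$. There are constants $c_p>0$ and $r_p$, depending only on $p$, such that every $X$ carries, for every $r\ge r_p$, a connection of rank $r$ with $n(\Gamma(\Fs))\ge c_p\,r^3(g-1)$.
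\end{enumerate}
\end{thmintro}

In particular, no bound quadratic in $r$ holds for all $p$-adic connections. For the first radius alone, the order $r^2g$ in \eqref{eq:PP} is correct, but the leading constant $4$ can be replaced by $3/4$.

\begin{thmintro}\label{thm:C}
We have $n(\Gamma_1(\Fs))\le\frac34(r+3)^2(g-1)$. If $K$ is non-trivially valued, every $X$ carries connections with $n(\Gamma_1(\Fs))\ge(6/\pi^2-o(1))\,r^2(g-1)$ as $r\to\infty$.
\end{thmintro}

We do not determine the best constants in Theorem~\ref{thm:B}\,ii) and Theorem~\ref{thm:C}.

As in \cite{NP4}, we charge each vertex to the mass of a Laplacian. There are two differences. First, we replace the slopes of the partial heights by truncations of the slopes of the spectral heights. These truncations satisfy the super-harmonicity inequality everywhere. Second, we treat all the heights at once. A single height has slopes with denominators up to $r$, which costs a factor $r(r-1)$ in \cite{NP4}, whereas twice the sum of the slopes of all the heights is an integer.

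The proof of Theorem~\ref{thm:B}\,ii) starts from the classical fact that a Liouville exponent shrinks the disk of convergence of a solution (see \cite{Cla} and \cite[Chapter 13]{Ked10}). We pass this effect along a chain of extensions, so that it is repeated on about $r^2g$ branches, for about $r$ solutions on each.

\subsection*{Structure of the paper}
Section~\ref{sec:radii} lists the known results that we use. Section~\ref{sec:sh} establishes the super-harmonicity of the truncated slopes. The upper bounds are proved in Section~\ref{sec:bounds}, and the examples are constructed in Section~\ref{sec:ex}.

\subsection*{Notation}
We follow the terminology of \cite{NP4}. We set $\omega=|p|^{1/(p-1)}$ if $K$ has residue characteristic $p>0$, and $\omega=1$ otherwise. The field $K$ is always algebraically closed. This does not restrict the upper bounds, since over any base field each vertex outside $S$ is the image of such a vertex over the completed algebraic closure.

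\section{Curves and radii}\label{sec:radii}

\subsection{Setting}
Let $X$ be a connected quasi-smooth $K$-analytic curve without boundary, with a finite non-empty pseudo-triangulation $S$. For $x\in\Gamma_S$, set $\chi(x)=2-2g(x)-N_S(x)$, where $N_S(x)$ is the arity of $x$ in $\Gamma_S$. Set $\chi(x)=0$ elsewhere. Then $\chi$ is supported on $S$ and $\sum_x\chi(x)=\chi_c(X)$. We assume that $\chi\le0$. This holds in the situation of the introduction, where $\chi_c(X)=2-2g$.

Let $\Fs$ be a connection of rank $r$ whose radii are log-affine on the germs of segment at infinity. Then $\Gamma:=\Gamma(\Fs)$ has finitely many vertices and edges \cite[\S3.3]{NP4}. With the germs at infinity oriented towards the interior, set
\[
\Irr_i=\sum_{b\in\partial^oX}\partial_bH_i,\qquad d_i=-i\,\chi_c(X)+\Irr_i.
\]
Here $\partial_bH_i$ is the slope of $\log H_i$ along $b$, and $dd^cH_i(x)$ will be the sum of these slopes over the germs out of $x$. If $X$ is projective, then $d_i=i(2g-2)$.

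Identify each component of $X-\Gamma_S$ with an open disk, and let $\rho(x)$ be the radius of the point $x$ divided by the radius of this disk. Set $\rho=1$ on $\Gamma_S$. The \emph{spectral radii} are the functions $\min(\R_i,\rho)$. We encode them by
\[
\varphi_i=\max(\log\rho-\log\R_i,\,0),\qquad
\Phi_i=\varphi_1+\dots+\varphi_i,\qquad
m(x)=\#\{i:\varphi_i(x)>0\}.
\]
If $\R_i(x)>\rho(x)$, then $\R_i$ is constant on the open disk of normalized radius $\R_i(x)$ containing $x$. The multiset of spectral radii is additive in exact sequences. Hence there is no non-zero morphism between two connections on a connected curve that have no common spectral radius at some point of type $2$ or $3$.

\subsection{Known properties}
We use the following results. The statements quoted from Chapters 11 and 12 of \cite{Ked10} are also in \cite[\S3.6]{Ked15}, for any residue characteristic.

\begin{enumerate}
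\item[(P1)] \emph{Integrality} \cite[11.3.2]{Ked10}. The slopes of $\Phi_i$ are integers if $i=r$, and also on any segment where $\varphi_i>\varphi_{i+1}$.

\item[(P2)] \emph{Monotonicity} \cite[11.3.2]{Ked10}. On a segment outside $\Gamma_S$ where $\varphi_i>0$, the height $H_i$ is non-increasing towards $\Gamma_S$.

\item[(P3)] \emph{Laplacians} (\cite[\S\S2.2--2.3]{NP4}, \cite[5.3.6]{Ked15}, \cite{BP}). If $i\le m(x)$ or $i=1$, then $dd^cH_i(x)\le-i\chi(x)$.

\item[(P4)] \emph{Decomposition} \cite[12.4.1, 12.4.2]{Ked10}. Consider a connection on an open annulus (resp.\ open disk). Suppose that along the skeleton (resp.\ near the open boundary) we have $\varphi_i>\varphi_{i+1}$, and that $H_i$ is log-affine (resp.\ constant) there. Then the connection is the direct sum of two connections that carry there the first $i$ and the last $r-i$ spectral radii.

\item[(P5)] \emph{Small radii} \cite[6.5.3]{Ked10}. Let $L=\sum a_i\partial^i$, with $\partial=d/dT$, and consider a point of radius $s$ in the coordinate $T$. We call \emph{roots} of $L$ at this point the absolute values of the roots of $\sum a_i\xi^i$. A root is \emph{visible} if it exceeds $1/s$. Measured in the coordinate $T$, the spectral radii smaller than $\omega s$ are exactly the quotients of $\omega$ by the visible roots.

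\item[(P6)] \emph{Fuchs theorem} (\cite{CM}, \cite[13.6.1]{Ked10}, \cite[\S\S3.3--3.4]{Ked15}). Consider a connection on an open annulus that satisfies the Robba condition, i.e.\ $\varphi_1=0$ on the skeleton. Suppose that the residue characteristic is $0$, or that the connection has an exponent with non-Liouville differences on some closed subannulus of positive width. Then $T\,d/dT$ acts by a constant matrix in some basis.
\end{enumerate}

In the basis of (P6), every horizontal section over a subannulus has Laurent polynomials as coordinates. It therefore extends to the whole annulus.

\section{Super-harmonicity of truncated slopes}\label{sec:sh}

\subsection{Truncated slopes}
Let $b$ be a germ of segment not contained in $\Gamma_S$. We represent it by an open segment on which all the $\log\R_i$ and $\varphi_i$ are affine. Let $m_b$ be the value of $m$ on this segment. Let $I_b(i)$ be the slope of $\Phi_i$ \emph{in the direction of $\Gamma_S$}, with $I_b(0)=0$. For $i\le m_b$, the number $I_b(i)-i$ is the slope of $-\log H_i$ in this direction. For $i\ge m_b$, we have $I_b(i)=I_b(m_b)$.

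\begin{definition}
The \emph{truncated slopes} of $\Fs$ along $b$ are the numbers
\[
Q_b(i)=\max(I_b(i)-i,\,0),\qquad 0\le i\le r.
\]
\end{definition}

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item[i)] We have $Q_b(i)=I_b(i)-i$ for $i\le m_b$, and $Q_b(m_b)\in\Z$.
\item[ii)] If $Q_b(m_b)=0$, then $\R_i$ is constant on $b$ for all $i>m_b$.
\item[iii)] If all the radii are constant on $b$, then $Q_b=0$. Otherwise $Q_b(i)\ge1$ for some $i$.
\item[iv)] All the slopes of $2\sum_i\Phi_i$ are integers, and $2\sum_iQ_b(i)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point i) follows from (P2) and (P1).

ii) Let $D$ be the open disk whose open boundary is represented by the chosen segment. By (P4), $\Fs_{|D}$ has a direct summand of rank $r-m_b$ that satisfies the Robba condition near the boundary. This summand is trivial by Dwork's transfer theorem \cite[9.6.1]{Ked10}. The last $r-m_b$ radii are thus at least the radius of $D$, hence constant on $D$.

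iii) The first assertion is clear. Call an index $i$ a \emph{corner} if $i\in\{0,r\}$ or $\varphi_i>\varphi_{i+1}$ on the segment. The function $I_b$ is affine between consecutive corners and integral at corners, and $m_b$ is a corner. If $Q_b<1$ everywhere, then $Q_b$ vanishes on $[0,m_b]$. All the radii are then constant by i) and ii).

iv) On any segment, write $I(i)$ for the slope of $\Phi_i$. For consecutive corners $j<k$, we have
\[
2\sum_{j<i\le k}I(i)=(k-j)\bigl(I(j)+I(k)\bigr)+I(k)-I(j)\in\Z.
\]
This proves the first assertion. The second follows because $Q_b(i)-I_b(i)\in\Z$ for all $i$.
\end{proof}

\subsection{Masses}
Let $x\in\Gamma$. In the sums below, $c$ runs through the germs out of $x$ that point away from $\Gamma_S$. By Lemma~\ref{lem:Q}\,iii), only those in $\Gamma$ contribute. If $x\notin\Gamma_S$, let $b$ be the germ out of $x$ that points towards $\Gamma_S$, and set
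\[
\mu_i(x)=Q_b(i)-\sum_cQ_c(i).
\]
If $x\in\Gamma_S$, let $\Delta_i(x)$ be the sum of the slopes of $\Phi_i$ along the germs of $\Gamma_S$ out of $x$, and set
\[
\mu_i(x)=\Delta_i(x)-i\chi(x)-\sum_cQ_c(i).
\]

\begin{proposition}\label{prop:mass}
We have $\mu_i(x)\ge0$ and $\sum_{x\in\Gamma}\mu_i(x)=d_i$. Moreover, $\mu(x):=2\sum_{i=1}^r\mu_i(x)$ is an integer.
\end{proposition}

\begin{proof}
Set $m=m(x)$. By continuity, $m_c\ge m$ for all $c$, and $m_b\ge m$ if $x\notin\Gamma_S$. For $i\le m$, we therefore have $\mu_i(x)=-dd^cH_i(x)-i\chi(x)$, which is non-negative by (P3).

Let $i>m$. The function $\Phi_i-\Phi_m$ is non-negative and vanishes at $x$, so its slopes out of $x$ are non-negative. In particular $I_c(i)\le I_c(m)$, whence
\begin{equation}\label{eq:Qc}
Q_c(i)\le\max\bigl(Q_c(m)-(i-m),\,0\bigr).
\end{equation}
If $x\in\Gamma_S$, we also have $\Delta_i(x)\ge\Delta_m(x)$. Since $\chi(x)\le0$, we get $\mu_i(x)\ge\mu_m(x)\ge0$, where $\mu_0=0$. If $x\notin\Gamma_S$, we may assume that some $Q_c(i)$ is positive. Then \eqref{eq:Qc} and $I_b(m)\le I_b(i)$ give
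\[
\sum_cQ_c(i)\le\sum_cQ_c(m)-(i-m)\le Q_b(m)-(i-m)\le I_b(i)-i\le Q_b(i).
\]

Subdivide $\Gamma$ at finitely many points so that the $\varphi_i$ are affine on each edge. In $\sum_x\mu_i(x)$, the contributions of the two ends of a relatively compact edge cancel. What remains is $-i\sum_x\chi(x)+\Irr_i=d_i$. The last assertion is Lemma~\ref{lem:Q}\,iv).
\end{proof}

\section{Bounds on the size of the controlling graphs}\label{sec:bounds}

\subsection{Ordinary vertices}
Let $a(x)$ denote the arity of $x$ in $\Gamma$.

\begin{definition}\label{def:L}
A vertex $x\notin S$ of $\Gamma$ is a \emph{Liouville vertex} if $a(x)=2$ and all the $\varphi_i$ are affine on $\Gamma$ near $x$. The other vertices outside $S$ are called \emph{ordinary}.
\end{definition}

\begin{proposition}\label{prop:ord}
There are at most $2\sum_{i=1}^rd_i$ ordinary vertices.
\end{proposition}

\begin{proof}
Attaching a tree to a graph does not change $\sum_x(a(x)-2)$. The points of $\Gamma_S-S$ have arity $2$ in $\Gamma_S$, so
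\begin{equation}\label{eq:arity}
\sum_{x\notin S}(a(x)-2)=-\sum_{x\in S}\bigl(a(x)-N_S(x)\bigr)\le0.
\end{equation}
Every point outside $S$ with $a(x)\ne2$ is ordinary. By Proposition~\ref{prop:mass}, it is thus enough to prove that $\mu(x)+a(x)-2\ge1$ for each ordinary vertex $x$. This is clear if $a(x)\ge3$.

$\bullet$ Assume that $a(x)=1$. Then $x\notin\Gamma_S$, all the $Q_c$ vanish, and some radius is non-constant on $b$. Lemma~\ref{lem:Q}\,iii) gives $\mu(x)\ge2$.

$\bullet$ Assume that $a(x)=2$. Since $\mu(x)$ is an integer, we only have to exclude that all the $\mu_i(x)$ vanish. Suppose that they do. If $x\in\Gamma_S$, this says that all the $\Phi_i$ are affine at $x$, so $x$ is not ordinary.

If $x\notin\Gamma_S$, it says that $Q_b=Q_c$, where $b$ and $c$ are the two germs of $\Gamma$ out of $x$. Set $m=m(x)$. If $m_c>m$, then $I_c(m+1)<I_c(m)$, and
\[
Q_c(m+1)<Q_c(m)-1=Q_b(m)-1\le Q_b(m+1),
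\]
which is impossible. So $m_c=m$, and $Q_c(m)$ is an integer. If $m_b=m$, then $I_b=I_c$ and $x$ is not ordinary. If $m_b>m$, then
\[
\max(Q_c(m)-1,0)=Q_c(m+1)=Q_b(m+1)>Q_b(m)-1=Q_c(m)-1.
\]
This forces $Q_c(m)=0$, hence $Q_b(i)=Q_c(i)=0$ for all $i\ge m$. By Lemma~\ref{lem:Q}\,i) and ii), the radii of index $>m$ are constant on $b$ and $c$, and the others are log-affine across $x$. So $x$ is not a vertex.
\end{proof}

\subsection{Liouville vertices}
Since $\varphi_i=-\log\R_i$ on $\Gamma_S$, Liouville vertices lie outside $\Gamma_S$.

\begin{lemma}\label{lem:L}
Let $x$ be a Liouville vertex, with germs $b$ and $c$ as above, and set $m=m(x)$. Let $D$ be the open disk with boundary $x$ that contains $c$. Let $i$ be an index such that $\R_i$ is not log-affine at $x$.
\begin{enumerate}
\item[i)] The radius $\R_i$ is constant on $D$ and equal to $\rho$ on $b$. In particular, $dd^cH_r(x)>0$.
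\item[ii)] On an annulus around $x$, the connection $\Fs$ has a direct summand that satisfies the Robba condition and to which \textup{(P6)} does not apply.
\item[iii)] We have $Q_b(m)\ge1$ and $1\le m\le i-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\varphi_j$ are affine and non-negative near $x$, so $m_b=m_c=m$. It follows that $i>m$ and that $\R_i\ge\rho$ on $b$ and $c$. If we had $\R_i>\rho$ at a point of $b$, then $\R_i$ would be constant near $x$. So $\R_i=\rho$ on $b$. Since $\R_i$ breaks at $x$, we have $\R_i>\rho$ on $c$, and $\R_i=\rho(x)$ on $D$. This proves i). It also shows that some horizontal section $y$ on $D$ does not extend to a larger disk.

Let $C$ be an open annulus whose skeleton is a small neighborhood of $x$ in $\Gamma$. By (P4), we have $\Fs_{|C}=\Fs'\oplus\Fs''$, where $\Fs''$ has rank $r-m$ and satisfies the Robba condition, and $\Fs'$ has no non-zero horizontal section on any subannulus. Thus $y_{|C\cap D}$ is a section of $\Fs''$ that does not extend to $C$. This proves ii).

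As $\R_i$ is not constant on $b$, Lemma~\ref{lem:Q} gives $Q_b(m)\ge1$, and hence $m\ge1$. If $i=m+1$, then $\Fs$ has $r-m$ independent horizontal sections on $D$. In that case $\Fs''$ is trivial on $C\cap D$ and has exponent $0$ there, which contradicts ii).
\end{proof}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:radii}, we have
\[
n(\Gamma(\Fs))\le-r(r+1)\chi_c(X)+2\sum_{i=1}^r\Irr_i+\ell(\Fs)
\quad\text{and}\quad
\ell(\Fs)\le\sum_{j=1}^{r-2}(r-1-j)\,d_j.
\]
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:ord}. For the second, let $V_{i,j}$ be the set of Liouville vertices $x$ where $\R_i$ breaks and $m(x)=j$. By Lemma~\ref{lem:L}\,iii), it is empty unless $1\le j\le i-2$.

For $x\in V_{i,j}$, let $\Gamma_x$ be the set of points of $\Gamma$ whose path to $\Gamma_S$ contains $x$. By telescoping, $\sum_{y\in\Gamma_x}\mu_j(y)=Q_b(j)\ge1$. By Lemma~\ref{lem:L}\,i), the tree $\Gamma_x$ contains no other point of $V_{i,j}$. These trees are therefore disjoint, and Proposition~\ref{prop:mass} gives $\#V_{i,j}\le d_j$. Now sum over $i$ and $j$.
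\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:main} with $d_j=j(2g-2)$, and use $\sum_{j=1}^{r-2}j(r-1-j)=\binom r3$. The cases where $\ell(\Fs)=0$ follow from Lemma~\ref{lem:L}\,i) and ii).
\end{proof}

\subsection{The first radius}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}, we may assume that $g\ge2$, so that $e(\Gamma_S)\le3g-3$. Orient each edge of $\Gamma_S$ arbitrarily, and the rest of $\Gamma_1(\Fs)$ towards $\Gamma_S$. Let $\sigma_e\in\bigcup_{j\le r}\frac1j\Z$ be the slope of $-\log\R_1$ on an edge $e$.

A vertex $x\notin S$ has exactly one outgoing edge $e$. Let $e_1,\dots,e_k$ be its incoming edges, and set $\delta(x)=\sigma_e-\sum\sigma_{e_i}=-dd^c\R_1(x)$. By (P3), we have $\delta(x)\ge0$ and
\[
\sum_{x\notin S}\delta(x)=\sum_{x\in S}dd^c\R_1(x)\le2g-2.
\]
Moreover, $\delta(x)>0$ if $k=1$, and $\delta(x)\ge1/r$ if $k=0$. As in \eqref{eq:arity}, the vertices with $k\ge2$ are no more numerous than those with $k=0$. So there are at most $r(2g-2)$ of them.

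Set $\Lambda(\sigma)=\sum_{r/2<j\le r}\lfloor j\sigma\rfloor$ and $J=\sum_{r/2<j\le r}j\le(3r^2+4r+1)/8$. The function $\Lambda$ is non-decreasing and super-additive, so $\Lambda(\sigma_e)-\sum\Lambda(\sigma_{e_i})\ge0$. This integer is positive when $\delta(x)>0$, because $j\sigma_e\in\Z$ for some $j$ with $r/2<j\le r$. Summing over $x\notin S$, we find that the number of vertices with $k\le1$ is at most
\[
\sum_{e\text{ ends in }S}\Lambda(\sigma_e)-\sum_{e\text{ starts in }S}\Lambda(\sigma_e)
\le J\sum_{x\notin S}\delta(x)+\lceil r/2\rceil\,e(\Gamma_S).
\]
Hence $n(\Gamma_1(\Fs))\le(g-1)(2J+2r+3\lceil r/2\rceil)\le\frac34(r+3)^2(g-1)$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, $X$ is projective of genus $g\ge2$, $S$ is minimal, and $K$ is non-trivially valued.

\subsection{Global differential operators}
We use the classical description of opers by scalar operators \cite{BD}. Fix a square root of $\Omega=\Omega^1_X$, and consider differential operators from $\Omega^{(1-r)/2}$ to $\Omega^{(1+r)/2}$. There exists such an operator $L_0$ that is monic of order $r$. Every monic operator of order $r$ defines a connection of rank $r$ whose horizontal sections are its solutions. The symbol of an operator of order $r-j$ is a section of $\Omega^j$. Since $H^1(X,\Omega^j)=0$ for $j\ge2$, every global section of $\Omega^j$ with $1\le j\le r$ is the symbol of a global operator.

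\begin{lemma}\label{lem:jets}
Let $Z\subset X(K)$ be a finite set, with a local coordinate $u_z$ centered at each $z\in Z$. Let $0\le n_1\le\dots\le n_r$ be integers such that $n_j\,\#Z<(j-1)(2g-2)$ whenever $n_j>0$. For $\tau\in K^\times$ and scalars $a=(a_{z,j,e})_{0\le e<n_j}$, there is a global monic operator $L$ of order $r$ such that, in the coordinate $T=u_z/\tau$,
\[
\tau^rL=\partial^r+\sum_{j,e}a_{z,j,e}T^e\partial^{r-j}+E_{z,\tau}(a).
\]
The error $E_{z,\tau}(a)$ has order $<r$ and is affine in $a$. Its coefficients tend to $0$ with $\tau$, uniformly for bounded $a$ and $T$.
\end{lemma}

\begin{proof}
By Riemann--Roch, a global section of $\Omega^j$ can be prescribed modulo $u_z^{n_j}$ at all the points $z\in Z$. Correcting the coefficients one at a time, we find a global operator $P_{z,j,e}$ of order $r-j$ with the following property. If, for every $j'$, the coefficient of order $r-j'$ is read modulo the $n_{j'}$-th power of the coordinate, then $P_{z,j,e}$ equals $u_z^e(d/du_z)^{r-j}$ at $z$ and vanishes at the other points of $Z$.

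Take $L=L_0+\sum a_{z,j,e}\tau^{-j-e}P_{z,j,e}$. The error terms of order $r-j'$ in $\tau^rL$ carry a factor $\tau^{j'}$ or $\tau^{j'-j+n_{j'}-e}$ with $j'\ge j$. These exponents are positive.
\end{proof}

\subsection{The quadratic bounds}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,i)]
Write $X$ as $y^2=f(u)$, with involution $\iota$. The quotient $X/\iota$ is the projective line, so $\iota$ does not fix a loop pointwise. Choose a point $x\in\Gamma_S-S$ of type $2$ with $\iota x\ne x$. In a component of $X-\Gamma_S$ attached at $x$, choose a small disk on which $u$ is a coordinate and $du/y$ does not vanish. After a translation, we may assume that this disk is centered at $u=0$.

Let $N=(g-1)r(r+1)/2$, and let $Z$ be a set of $N$ rational points of the disk with distinct values of $|u|$. The union of $\Gamma_S$ with the paths from $Z\cup\iota Z$ to $\Gamma_S$ has $2N$ bifurcation points outside $S$. For each $z\in Z\cup\iota Z$, choose a non-trivial compact segment $J_z$ strictly between $z$ and the nearest bifurcation point.

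Partition $Z$ into sets $Z_1,\dots,Z_r$ with $\#Z_j=j(g-1)$. The form
\[
q_j=\prod_{z\in Z_j}(u-u(z))\cdot(du/y)^j
\]
is holomorphic. Let $L_j$ be a global operator with symbol $q_j$, and consider the connection defined by $L_0+\sum_jC^jc^{j^2}L_j$. Take first $|c|$ small, then $|C|$ large. On all the segments $J_z$, the coefficient of order $r-j$ then has absolute value $|C^jc^{j^2}q_j|$. The ratios of consecutive coefficients decrease with $j$, so they are the roots, and they are all visible. By (P5), $H_j$ is proportional to $|q_j|^{-1}$ on these segments.

In particular, $H_j$ has non-zero slope on $J_z$ for $z\in Z_j\cup\iota Z_j$. Thus $\Gamma(\Fs)$ contains every $J_z$. It has at least $2N$ end-points and $2N$ bifurcation points outside $S$, hence at least $4N=2r(r+1)(g-1)$ ordinary vertices. Proposition~\ref{prop:ord} gives equality.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:C}]
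Apply Lemma~\ref{lem:jets} to a single point, with $n_1=0$ and $n_j=(j-1)(2g-2)-1$ for $j\ge2$. Let $\Sigma$ be the set of reduced fractions $e/j$ with $j\le r$ and $0\le e<n_j$. Counting primitive lattice points in a triangle gives $\#\Sigma\sim\frac6{\pi^2}r^2(g-1)$.

Fix $c,C\in K$ with $0<|c|<1$ and $|C|>2$. Choose $a_{j,e}$ with $|a_{j,e}|^{1/j}=|C||c|^{(e/j)^2}$ if $e/j$ is reduced, and $a_{j,e}=0$ otherwise. For small $\tau$ and $\frac12\le s\le|c|^{-4g}$, the largest root at $|T|=s$ is $\max_{\sigma\in\Sigma}|C||c|^{\sigma^2}s^\sigma$, and it is visible. The term of index $\sigma$ dominates strictly at $s=|c|^{-2\sigma}$. So $\R_1$ has at least $\#\Sigma-1$ break-points.
\end{proof}

\subsection{A resonant equation}
From now on, the residue characteristic is $p>0$. We normalize $|p|=1/p$, so that $1/p\le\omega<1$. Set $\lambda=p^5$ and $\eps=p^{20}$. Define integers by $\kappa_1=1$ and $\kappa_{k+1}=\kappa_k+\lambda^{\kappa_k}$, and let $\alpha\in\Z_p$ be their limit. Then
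\begin{equation}\label{eq:alpha}
|\kappa_k-\alpha|=|\lambda|^{\kappa_k},\qquad
|n-\alpha|\ge\frac1{3|n|_\infty+1}\quad\text{for all other }n\in\Z.
\end{equation}
Indeed, let $k$ be minimal with $\lambda^{\kappa_k}>|n|_\infty+\kappa_k$. Then $|n-\alpha|=|n-\kappa_k|\ge1/(|n|_\infty+\kappa_k)$. Minimality gives $k=1$ or $\kappa_k\le|n|_\infty+2\kappa_{k-1}$, and in the second case $\kappa_k\le2|n|_\infty$.

For $t\in\{0,\pm p^3\}$, set
\[
B_t=-\eps\partial^3+(T-t)\partial^2+(1-\alpha)\partial-1.
\]
We study this operator through the Laplace transform. To $f=\sum f_nT^n/n!$ we attach $\hat f=\sum f_n\zeta^n$. The radius of convergence of $f$ is $\omega$ times that of $\hat f$. Write $W_+$ for the part of non-negative degree of a Laurent series $W$. Comparing coefficients in degrees $\ge1$, we see that $\hat y=W_+$ solves $B_ty=\partial f$ as soon as
\begin{equation}\label{eq:W}
\Bigl(\zeta\frac d{d\zeta}-\alpha-t\zeta^{-1}-\eps\zeta^{-2}-\zeta\Bigr)W=\hat f.
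\end{equation}

\begin{definition}
Let $A$ be the annulus $p^{-2}<|\zeta|<p^{-1}$, and let $p^{-2}<\gamma<p^{-1}$. A series $f$ is \emph{$\gamma$-resonant} if $\hat f$ converges for $|\zeta|<\gamma$ and if, for every function $h$ on $A$ with $|h-1|<1$, the Laurent coefficients of $h\hat f$ satisfy
\[
\lim_{k\to\infty}\bigl|(h\hat f)_{\kappa_k}\bigr|^{1/\kappa_k}=1/\gamma.
\]
\end{definition}

Such a series $f$ has radius of convergence exactly $\omega\gamma$, and $\omega\gamma>|p^3|$. The limit condition is not affected if a function on $A$ is added to $\hat f$.

\begin{lemma}\label{lem:res}
If $|\beta|=1/\gamma$, then $\exp(\beta T)$ is $\gamma$-resonant. If $f$ is $\gamma$-resonant, then:
\begin{enumerate}
\item[i)] $f(T+p^3)$ is $\gamma$-resonant;
\item[ii)] $B_0y=\partial f$ has a solution such that $y(\lambda T)$ is $\gamma$-resonant;
\item[iii)] $B_{\pm p^3}\,y=\partial f$ has a solution with radius of convergence greater than $\omega\gamma|\lambda|$.
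\end{enumerate}
\end{lemma}

\begin{proof}
The transform of $\exp(\beta T)$ is $1/(1-\beta\zeta)$, and $(h-h(1/\beta))/(1-\beta\zeta)$ is a function on $A$. This proves the first assertion.

i) The transform of $f(T+p^3)$ is $(\exp(p^3/\zeta)\hat f)_+$. It differs from $\exp(p^3/\zeta)\hat f$ by a function on $A$, and $|\exp(p^3/\zeta)-1|<1$ on $A$.

ii) The function $U=\exp(\zeta-\eps\zeta^{-2}/2)$ is defined for $p^{-9}<|\zeta|<p^{-1}$, and $|U-1|<1$ there. Write $U^{-1}\hat f=\sum_{n\in\Z}F_n\zeta^n$. For $t=0$, equation \eqref{eq:W} is solved by
\[
W=U\sum_{n\in\Z}\frac{F_n}{n-\alpha}\zeta^n=U(W_1+W_2),
\]
where $W_2=\sum_kc_k\zeta^{\kappa_k}$ collects the terms of degree $\kappa_k$. By \eqref{eq:alpha}, the series $W_1$ converges for $p^{-9}<|\zeta|<\gamma$, while $|c_k|^{1/\kappa_k}\to1/s$ with $s=\gamma|\lambda|$. Hence $\hat y=W_+$ converges for $|\zeta|<s$, and it differs from $UW_2$ by a function on the annulus $\lambda A$.

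Let $h$ be a function on $\lambda A$ with $|h-1|<1$, and write $hU=\sum h_n\zeta^n$. Then $|h_0|=1$, and
\[
(hUW_2)_{\kappa_k}=h_0c_k+\sum_{j\ne k}h_{\kappa_k-\kappa_j}c_j.
\]
Choose $p^{-7}<s_-<s<s_+<p^{-6}$, so that $|h_n|\le s_\pm^{-n}$ for all $n$. The terms with $j<k$ are bounded by $s_+^{-\kappa_k}C^{\kappa_{k-1}}$. For large $k$, those with $j>k$ are bounded by $s_-^{-\kappa_k}\theta^{\kappa_{k+1}}$. Here $C$ and $\theta<1$ are constants. Since $\kappa_{k+1}/\kappa_k\to\infty$, the term $h_0c_k$ dominates. This proves ii).

iii) On the circle $|\zeta|=p^{-4}$, the term $t\zeta^{-1}$ in \eqref{eq:W} has absolute value $p$, and the other terms have operator norm at most $1$. So \eqref{eq:W} has a solution on this circle. Its part $W_+$ converges for $|\zeta|\le p^{-4}$, and $p^{-4}>\gamma|\lambda|$.
\end{proof}

We will use $B_t$ at many scales. For $l\ge0$, set
\[
T_l=\lambda^{-l}T,\quad\partial_l=\lambda^l\partial,\quad
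D_l=\{|T_l|<p\},\quad C_l=\{1<|T_l|<p\}.
\]
For $t\in\{0,p^3\}$, let $B_{t,l}$ be the operator $B_t$ written in the coordinate $T_l$. Let $\Ns_{t,l}$ be the corresponding connection of rank $3$.

\begin{lemma}\label{lem:disjoint}
Let $k<l$. At all but finitely many points of the skeleton of $C_l$, the connection $\Ns_{t,l}$ has no spectral radius in common with $\Ns_{t',k}$, nor with a given connection $\partial-\beta$, $\beta\in K$.
\end{lemma}

\begin{proof}
At $|T_l|=s\in\,]1,p[$, the roots of $B_{t,l}$ in the coordinate $T_l$ are $s/|\eps|$, $s^{-1/2}$, $s^{-1/2}$. They are all visible. At the same point $|T_k|<p^{-4}$, so $B_{t',k}$ has at most one visible root, namely $|T_k-t'|/|\eps|$ in the coordinate $T_k$. In the coordinate $T_l$, this root is $|\lambda|^{2(l-k)}s/|\eps|$ if $t'=0$, and it is constant otherwise. The root of $\partial-\beta$ is constant. We conclude by (P5).
\end{proof}

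\subsection{Realization on a projective curve}

\begin{proposition}\label{prop:implant}
There is an integer $G\ge1$, depending only on $p$, with the following property. Let $N\ge1$, $t\in\{0,p^3\}$ and $0\le l_0<G$. Let $Z$ be a set of $N(g-1)$ rational points of $X$, with local coordinates $u_z$. For every small enough $\tau$, there is a connection of rank $16N$ on $X$ which, in each coordinate $T=u_z/\tau$, has $\Ns_{t,l}$ as a direct summand over $D_l$ for all $l=l_0+kG$ with $0\le k<N$.
\end{proposition}

\begin{proof}
Replacing $\tau$ by $\tau\lambda^{l_0}$, we may assume that $l_0=0$.

\smallskip\noindent\emph{Step 1: a criterion.}
We have $B_t=\partial^2(T-\psi_0(\partial))$, where
\[
\psi_0(\xi)=\eps\xi+t+(1+\alpha)\xi^{-1}+\xi^{-2}.
\]
Let $\Ds$ be the ring of differential operators on the disk $|T|\le p$. The Banach module $M=\Ds/\Ds B_t$ has the basis $v_i=\partial^i$, $0\le i\le2$. Give $v_i$ the norm $p^{-i/2}$. In this basis, $\partial$ acts as $d/dT+P$, where $P^{-1}$ maps
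\[
v_2\mapsto v_1,\qquad v_1\mapsto v_0,\qquad v_0\mapsto(1-\alpha)v_0+(T-t)v_1-\eps v_2.
\]
Thus $\|P^{-1}\|\,\|d/dT\|\le p^{-1/2}$, and $\partial$ has a bounded inverse on $M$.

Fix $R>R'>\max(\|\partial\|,\|\partial^{-1}\|,p^{21})$, depending only on $p$. Let $\Bs$ be the Banach algebra of the annulus $R^{-1}\le|\xi|\le R$. For $\psi\in\Bs$ with $\|\psi-\psi_0\|\le1$, let $V_\psi$ be the space $\Bs$ on which $\partial$ acts by $\xi$ and $T$ acts by $\psi-d/d\xi$. The latter operator has norm at most $R^2$. So differential operators with coefficients analytic on $|T|\le R^2$ act on $V_\psi$.

Suppose that $\psi-\psi_0$ has no term in $\xi^{-1}$ and has norm at most $\delta$, where $\delta<1$ is small in terms of $p$. Then $w=\exp\int(\psi_0-\psi)\,d\xi$ is defined and close to $1$ for $R'^{-1}\le|\xi|\le R'$. Hence $w(\partial)v_0$ is close to $v_0$, and it is a cyclic vector of $M$. Since $Tv_0=\psi_0(\partial)v_0$, the continuous map
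\[
V_\psi\longrightarrow M,\qquad f\longmapsto(wf)(\partial)v_0
\]
commutes with $\partial$ and $T$. We obtain the following criterion: \emph{if a monic operator $L$ kills $1\in V_\psi$, then $M$ is a quotient of $\Ds/\Ds L$.} Dually, $\Ns_{t,0}$ is then a subconnection of the connection defined by $L$ on $D_0$.

\smallskip\noindent\emph{Step 2: the operator.}
Set $\nu=\lambda^G$. For $C\in K^\times$ and parameters $a=(a_{z,j})$ with $|a_{z,j}|\le1$, consider at each $z\in Z$ the operator
\[
C\partial^{16N}+\sum_{j=0}^{N-1}\nu^{-4j^2}\partial_{jG}^{\,8j}\bigl(B_{t,jG}+a_{z,j}\partial_{jG}\bigr).
\]
The sum has order $<8N$ and degree at most $1$ in $T$. Apply Lemma~\ref{lem:jets} in rank $16N$, with $n_j=2$ for $j>8N$ and $n_j=0$ otherwise. We get a global operator $L(a)$, monic up to a constant factor, that agrees with these operators up to errors tending to $0$ with $\tau$.

Fix $z$ and $k$, and write $T,\partial$ for $T_{kG},\partial_{kG}$. Then
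\begin{equation}\label{eq:window}
\nu^{4k^2}L(a)=\partial^{8k}(B_t+a_{z,k}\partial)+E_{z,k}.
\end{equation}
The index $j=k+d\ne k$ contributes to $E_{z,k}$ the term
\[
\nu^{4d^2}\,\partial^{8(k+d)}\cdot(B_t+a_{z,j}\partial)(\nu^{-d}T,\nu^d\partial).
\]
Its coefficients are bounded by $|\nu|^{4d^2-3|d|}\le|\nu|^{|d|}$. The rest of $E_{z,k}$ becomes arbitrarily small if we take first $C$ and then $\tau$ small.

\smallskip\noindent\emph{Step 3: choice of the parameters.}
Let $h=(h_{z,k})$ lie in the unit ball of $\Bs^{Z\times\{0,\dots,N-1\}}$. Write uniquely
\[
h_{z,k}=\psi_{z,k}-\psi_0+a_{z,k}\xi^{-1},
\]
where $\psi_{z,k}-\psi_0$ has no term in $\xi^{-1}$. Both components have norm at most $\|h_{z,k}\|$. By \eqref{eq:window}, the operator $L(a)$ kills $1\in V_{\psi_{z,k}}$ if and only if
\begin{equation}\label{eq:fixed}
h_{z,k}=-\xi^{-8k-2}E_{z,k}\cdot1.
\end{equation}
As a function of $h$, the term of index $d$ on the right has norm and Lipschitz constant at most $R^{8|d|+6}|\nu|^{|d|}$. Choose $G$ with $R^{14}|\nu|\le\delta$. This choice depends only on $p$. Then choose $C$ and $\tau$ so that the remaining terms also have norm and Lipschitz constant at most $\delta$. By the contraction principle, the system \eqref{eq:fixed} has a solution with $\|h\|\le\delta$. By Step 1, the connection defined by $L(a)$ contains $\Ns_{t,kG}$ over $D_{kG}$, for all $z$ and $k$.

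\smallskip\noindent\emph{Step 4: splitting.}
Consider a point $|T|=s\in\,]1,p[$. By the same estimates, $E_{z,k}$ does not affect the part of the Newton polygon of \eqref{eq:window} that corresponds to roots in $[R^{-1},R]$. So the roots in this range are $s/|\eps|$, $s^{-1/2}$, $s^{-1/2}$. This part of the polygon ends at the coefficients of $\partial^{8k+3}$ and $\partial^{8k}$, which have the constant absolute values $|\eps|$ and $1$. The leading coefficient is constant too.

By (P5), for $i=16N-8k-3$ and $i=16N-8k$, the height $H_i$ is constant along $C_{kG}$, and $\varphi_i>\varphi_{i+1}$ unless $i=16N$. By (P4), the three radii in question are carried by a direct summand of rank $3$ over $D_{kG}$. The subconnection $\Ns_{t,kG}$ projects to zero in the other summands, so it is equal to this one.
\end{proof}

\subsection{Cubic growth}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,ii)]
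Let $r\ge33G$ and $N=\lfloor r/(33G)\rfloor$. Choose a non-zero holomorphic $1$-form $\eta$ and a set $Z$ of $N(g-1)$ points where it does not vanish. Take local coordinates with $du_z=\eta$. Let $\Fs'$ be the direct sum of the $2G$ connections of Proposition~\ref{prop:implant}, one for each pair $(t,l_0)$. We use the same $\tau$ for all of them, small enough for the disks $D_0$ at the different points of $Z$ to be disjoint from one another and from $\Gamma_S$. The rank of $\Fs'$ is $32GN$.

Set $q=r-32GN\ge N$. Choose $\beta_1,\dots,\beta_q\in K$ such that the numbers $\gamma_j=|\beta_j|^{-1}$ are distinct and lie in $]p^{-2},p^{-1}[$. We impose the following condition, which excludes only finitely many values of $\gamma_j$:
\begin{itemize}
\item[$(*)$] for $z\in Z$ and $0\le l<GN$, no spectral radius of $\Fs'$, measured in $T_l$, is identically equal to $\omega\gamma_j|\lambda|$ on a subsegment of the path from $T_l=p^3$ to $\Gamma_S$.
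\end{itemize}
Let $\Es=\bigoplus_j(\mathscr O_X,\,d-\beta_j\tau^{-1}\eta)$. We now modify the connection $\Fs_{-1}=\Es\oplus\Fs'$, of rank $r$, in the same way near every $z\in Z$.

\smallskip\noindent\emph{Step 1: the connection.}
For $0\le l<GN$, set $\Ns_l=\Ns_{0,l}\oplus\Ns_{p^3,l}$. This is a direct summand of $\Fs'_{|D_l}$. By Lemma~\ref{lem:disjoint}, it has no non-zero morphism to $\Ns_k$ for $k<l$. By induction, we get decompositions
\[
\Fs'_{|D_l}=\Ns_0\oplus\dots\oplus\Ns_l\oplus\Ms_l,\qquad
(\Ms_{l-1})_{|D_l}=\Ns_l\oplus\Ms_l.
\]
Let $\Gs_l$ be the connection on $D_l$ defined by the triangular system
\[
\partial w_j=\beta_jw_j,\qquad
B_{t,k}\,y_{t,k}=\partial_k\,y_{0,k-1}\qquad
(1\le j\le q,\ 0\le k\le l,\ t\in\{0,p^3\}),
\]
where $y_{0,-1}=\sum_jw_j$. Set $\Gs_{-1}=\Es$ and $\Ms_{-1}=\Fs'$. Over $D_l$, there is an exact sequence
\[
0\to\Ns_l\to\Gs_l\to\Gs_{l-1}\to0.
\]
By Lemma~\ref{lem:disjoint} and (P4), it splits over some open subannulus of $C_l$.

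Suppose that a connection $\Fs_{l-1}$ on $X$ has been constructed and that it is isomorphic to $\Gs_{l-1}\oplus\Ms_{l-1}$ over $D_l$. Over the subannulus, it is then isomorphic to $\Gs_l\oplus\Ms_l$. Glue these two connections along the subannulus, keeping $\Fs_{l-1}$ outside and $\Gs_l\oplus\Ms_l$ inside. The result $\Fs_l$ agrees with $\Fs_{l-1}$ outside $D_l$. It agrees with $\Gs_l\oplus\Ms_l$ on the disk $|T_l|\le1$, which contains $D_{l+1}$, so the induction continues.

Let $\Fs=\Fs_{GN-1}$. The disk $U_l=\{|T_l-p^3|<p^{-3}\}$ does not meet $D_{l+1}$, so $\Fs\simeq\Gs_l\oplus\Ms_l$ over $U_l$. In particular, $\Fs$ and $\Es\oplus\Fs'$ have the same spectral radii on $U_l$.

\smallskip\noindent\emph{Step 2: horizontal sections.}
Fix $j$ and set $\gamma=\gamma_j$. We show by induction that $\Gs_{l-1}$ has a horizontal section on $|T_l|<\omega\gamma$ whose component $y_{0,l-1}$ is $\gamma$-resonant in the variable $T_l$. For $l=0$, take $w_j=\exp(\beta_jT)$ and the other $w_i$ equal to $0$.

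Given such a section, let $t\in\{0,p^3\}$. By Lemma~\ref{lem:res}\,i), the series $y_{0,l-1}$ is $\gamma$-resonant in the variable $T_l-t$. In this variable, the two operators of level $l$ become $B_0$ and $B_{\pm p^3}$. By Lemma~\ref{lem:res}\,ii) and iii), the section lifts to a horizontal section of $\Gs_l$ whose radius of convergence at $T_l=t$ is exactly $\omega\gamma|\lambda|$. For $t=0$, the component $y_{0,l}$ is $\gamma$-resonant in $T_{l+1}$, which completes the induction. For $t=p^3$, we learn that some radius $\R_i$ of $\Fs$ at the point $T_l=p^3$ equals $\omega\gamma|\lambda|$, in the coordinate $T_l$.

\smallskip\noindent\emph{Step 3: vertices.}
Let $x\in U_l$ be the point of radius $\omega\gamma|\lambda|$ on the path from $T_l=p^3$ to $\Gamma_S$. Near $x$, the operator $B_{p^3,l}$ has the visible non-constant root $|T_l-p^3|/|\eps|$. Hence this path lies in $\Gamma(\Fs)$ near $x$.

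The radius $\R_i$ is constant on the path up to $x$. If $x$ were not a vertex, $\R_i$ would remain constant a little beyond $x$, where it would be a spectral radius of $\Es\oplus\Fs'$. This is excluded for $\Fs'$ by $(*)$. It is excluded for $\Es$ because its radii of convergence exceed $p^{-3}$ in the coordinate $T_l$. So $x$ is a vertex.

The vertices attached to different triples $(z,l,j)$ are distinct. Since $N\ge r/(66G)$, we conclude that
\[
n(\Gamma(\Fs))\ge N(g-1)\cdot GN\cdot q\ge GN^3(g-1)\ge\frac{r^3(g-1)}{66^3\,G^2}.\qedhere
\]
\end{proof}

\end{document}
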